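\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tP}{\widetilde P}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Car}{Car}

\title[Hasse--Witt invariants and Dwork congruences]{Hasse--Witt invariants, truncated periods and Dwork congruences}
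\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Lian, Yau and Yu showed that the Hasse--Witt invariant of Calabi--Yau hypersurfaces in a toric or flag variety is a truncated period modulo $p$. We lift this relation to all powers of $p$, for every prime and for any smooth ambient variety, near an anticanonical divisor with a corner of unit residue. For an arbitrary Calabi--Yau family near a maximally degenerate point, we prove that the relation holds for infinitely many primes exactly when the suitably normalized Hodge bundle has degree one, and that Dwork's congruences then hold for almost all primes. Finally, for every diagonal of a rational function and almost every prime $p$, the Lucas congruence modulo $p$ implies Dwork's congruences modulo all powers of $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For the Legendre family $y^2=x(x-1)(x-t)$, the period of $dx/y$ over the cycle vanishing at $t=0$ is a multiple of
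\[
P(t)=\sum_{j\ge0}\binom{2j}{j}^2\Big(\frac t{16}\Big)^j .
\]
For odd $p$, the Hasse invariant is up to sign the part of $P$ of degree less than $p$, see \cite{Igusa}. Dwork \cite{Dwork} lifted this to congruences modulo all powers of $p$, and used them to express the unit root through $P(t)/P(t^p)$.

Both relations make sense for any series $P\in W[[a_1,\dots,a_r]]$ with $P(0)=1$, where $W=W(\F_q)$. Let $P_{<m}$ be the sum of the terms of total degree less than $m$. Let $\sigma$ act by Frobenius on $W$ and by $a_j\mapsto a_j^p$. We say that $P$ satisfies the \emph{Lucas congruence} at $p$ if
\begin{equation}\label{L}
\frac{P}{\sigma(P)}\equiv P_{<p}\pmod p,
\end{equation}
and the \emph{Dwork congruences} at $p$ if
\begin{equation}\label{D}
\frac{P}{\sigma(P)}\equiv\frac{P_{<mp^i}}{\sigma(P_{<mp^{i-1}})}\pmod{p^i}\qquad\text{for all }m,i\ge1 .
\end{equation}
Thus \eqref{L} is the case $m=i=1$ of \eqref{D}.

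The main theorem of Huang, Lian, Yau and Yu \cite[Theorem 1.2]{HLYY} concerns anticanonical hypersurfaces in a toric variety or a flag variety. It identifies their Hasse--Witt invariant with $P_{<p}$ modulo $p$, where $P$ is the holomorphic period at a special boundary divisor. They also discuss higher congruences and unit roots. For flag varieties this uses a non-vanishing hypothesis, and the passage to truncated periods in \cite[\S5.1]{HLYY} uses a binomial congruence that in general holds only modulo $p$.

The congruences \eqref{D} are known for periods of Laurent polynomials whose Newton polytope has one interior lattice point. This is due to Mellit and Vlasenko \cite{MV} and Beukers and Vlasenko \cite{BV}, following Samol and van Straten \cite{SvS}. Their proofs take place on a torus. Without a torus, J.-D. Yu \cite[\S3]{Yu} obtained the relation modulo $p$ for semistable Calabi--Yau pencils with Hodge bundle $\cO(1)$, and left the higher congruences open. Cao, Elmi and Movasati \cite[Conjecture 2]{CEM} conjecture the relation modulo $p$ at points of maximal unipotent monodromy. For congruences of Lucas type for solutions of differential equations, see \cite{ABD,VM}.

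In this paper we first remove the restriction on the ambient variety. We then remove the ambient variety itself, and find the exact condition under which the truncation relation holds. Finally we show that \eqref{L} implies \eqref{D} for all diagonals, apart from finitely many primes. Throughout, ``almost all'' means all but finitely many.

\subsection{Period integrals}
Let $X$ be smooth of relative dimension $n$ over a ring $R$.
\begin{enumerate}
\item A \emph{corner} is an $R$-point $x$ with ordered generators $z_1,\dots,z_n$ of its ideal on an affine neighborhood $U_x$. We put $U_x^*=U_x\setminus\{z_1\cdots z_n=0\}$.
\item For an $n$-form on $U_x^*$, we write $\Res_x$ for the coefficient of $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}$ in its Laurent expansion. Over $\CC$ this is $(2\pi\sqrt{-1})^{-n}$ times the integral over a small torus.
\item Let $s_0,\dots,s_r$ be sections of a line bundle $L$, and put $s=s_0+\sum a_js_j$ and $g=1-s/s_0$. We call $x$ a \emph{corner of $s_0$} if $s_0$ is invertible on $U_x^*$. The period of $\Omega\in H^0(X,K_X\otimes L)$ at such a corner is
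\begin{equation}\label{expansion}
\Res_x(\Omega/s)=\sum_{j\ge0}\Res_x(g^j\Omega/s_0)\in R[[a]].
\end{equation}
The $j$-th term is homogeneous of degree $j$ in $a$.
\end{enumerate}

\subsection{Hasse--Witt invariants}
For a family of $d$-folds $Y$ in characteristic $p$ whose regular $d$-forms are spanned by $\omega$, let $\HW_p$ be the scalar by which Frobenius acts on the dual basis of $H^d(Y,\cO_Y)$.

For $Y=\{s=0\}\subset X$, with $H^0(X,K_X\otimes L)$ spanned by $\Omega$, we use Frobenius on the $n$-th cohomology of the ideal of $Y$. This is the map $\xi\mapsto s^{p-1}\xi^p$ on $H^n(X,L^{-1})$, written in the basis dual to $\Omega$. It is a polynomial in $a$ of degree at most $p-1$. The two definitions agree when $H^{n-1}(X,\cO_X)=H^n(X,\cO_X)=0$.

\subsection{Statement of the theorems}
The first theorem holds for every prime, including $2$. Its hypothesis on $L$ is automatic when $L=K_X^{-1}$.

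\begin{thm}\label{A}
Let $X$ be smooth and proper over $W=W(\F_q)$, $q=p^\nu$, with geometrically connected fibers of dimension $n\geq1$. Suppose that $h^0(K_X\otimes L)=1$ on both fibers, and let $\Omega$ generate $H^0(X,K_X\otimes L)$. Let $x$ be a corner of $s_0$ with $\Res_x(\Omega/s_0)=1$, and put $P=\Res_x(\Omega/s)$.
\begin{enumerate}
\item $\HW_p\equiv P_{<p}\pmod p$.
\item $P$ satisfies the Dwork congruences at $p$.
\item The series $\lambda=P/\sigma(P)$ lies in the $p$-adic completion of $W[a,1/P_{<p}]$. Let $Y$ be the hypersurface, possibly singular, given by a point $\bar a\in\F_q^r$ with $\HW_p(\bar a)\ne0$. Then the $q$-Frobenius on $H^n_{\mathrm{rig},c}(X_{\F_q}\setminus Y)$ has exactly one unit eigenvalue. It equals $\prod_{i<\nu}\sigma^i(\lambda(\hat a))$, where $\hat a$ is the Teichm\"uller lift of $\bar a$.
\end{enumerate}
\end{thm}

This contains Theorems 1.2 and 1.5 of \cite{HLYY}; see \S\ref{examples}.

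Now let $\mathcal Y\to B$ be a smooth projective family over a dense open subset $B\subset\mathbb A^r_\Q$. Assume that its fibers are geometrically connected of dimension $d\ge1$, with $h^{d,0}=1$. Let $\omega$ be a nonzero rational section of the Hodge line bundle, defined over $\Q$. A \emph{generic line} is a line $a=ut$, where $u\in\CC^r$ has algebraically independent coordinates. On it, let $N$ be the logarithm of the unipotent part of the monodromy of $H_d$ around $t=0$.

We call $P\in\Q[[a]]$, with $P(0)=1$, a \emph{maximally degenerate period} of $\omega$ if the following holds. There is a flat section $\gamma$ of $H_d(\,\cdot\,,\CC)$ over the intersection of $B$ with a small ball around $0$, such that $P=\int_\gamma\omega$ and $\gamma$ spans the image of $N^d$ on every generic line.

\begin{thm}\label{B}
Let $P$ be a maximally degenerate period of $\omega$. For almost all $p$, the series $P$ is $p$-integral and $\HW_p\equiv\pm P^{1-p}$. The following are equivalent.
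\begin{enumerate}
\item $\HW_p\equiv\pm P_{<p}\pmod p$ for infinitely many $p$.
\item $P$ satisfies the Dwork congruences at almost all $p$.
\item Let $X\to\PP^1$ be a smooth projective model of the total space over a generic line. The direct image of $K_{X/\PP^1}$ has degree one, and $\omega$ is a global section of it vanishing at $\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{pencil}
Let $r=1$, and suppose that the monodromy at $0$ is unipotent with $N^d\ne0$. Then some $\omega$ has a maximally degenerate period satisfying these conditions if and only if the total space $X$ has geometric genus zero.
\end{cor}

So the relation conjectured in \cite{CEM} needs a global hypothesis. For instance, it fails for every choice of $\omega$ on the elliptic K3 surface $y^2=x(x-1)(x-t-t^3)$.

The last theorem has no geometric hypothesis. Let $Q\in\Q(x_1,\dots,x_n)$ be regular at the origin. Partition the variables into $r$ nonempty blocks, and let $\mu_j$ be the product of the variables in the $j$-th block. The corresponding \emph{diagonal} of $Q$ is the series whose coefficient of $a_1^{m_1}\cdots a_r^{m_r}$ is the coefficient of $\mu_1^{m_1}\cdots\mu_r^{m_r}$ in $Q$.

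\begin{thm}\label{C}
Let $P\in\Q[[a_1,\dots,a_r]]$ be a diagonal of a rational function, with $P(0)=1$. For almost all $p$, the Lucas congruence at $p$ implies the Dwork congruences at $p$.
\end{thm}

\begin{rem}
Exceptional primes do occur. The polynomial $1+pt^p$ satisfies \eqref{L} at $p$. It does not satisfy \eqref{D}, which forces the coefficients of $t^p$ and $t^{p^2}$ to agree modulo $p^2$. We do not give an explicit bound for the exceptional primes in Theorems \ref{B} and \ref{C}.
\end{rem}

\begin{rem}
Generating series of multiple binomial sums are diagonals \cite{BLS}. Hence the Lucas congruences known for such sums, as in \cite{ABD,MS}, lift to \eqref{D} at almost all the primes where they hold. Christol's conjecture \cite{Christol} predicts that Theorem \ref{C} covers every convergent D-finite series in $1+t\Z[[t]]$.
\end{rem}

Theorem \ref{A} is proved by sending Teichm\"uller representatives near a corner into Witt vector cohomology. The use of such cohomology, or equivalently of Artin--Mazur formal groups, to prove congruences goes back to Stienstra \cite{Stienstra}. The converse direction uses the conjugate filtration, as in Katz \cite{Katz}. For diagonals we combine a weight argument with their description as integrals over vanishing cycles \cite{DelV}.

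\section{Local expansions and Witt vectors}\label{witt}

In this section we work with the following data.
\begin{enumerate}
\item $R$ is a complete discrete valuation ring of characteristic $0$ and residue characteristic $p$.
\item $X$ is smooth and proper over $R$, of pure relative dimension $n\ge1$, and $H^n(X,L^{-1})$ is free. It is then the dual of $H^0(X,K_X\otimes L)$.
\item $s_0,\dots,s_r$ are sections of $L$, and $s_0$ is not a zero divisor.
\item $c=\sum c_x\,x$ is a finite combination of corners of $s_0$, with $c_x\in\Z_p$. We put $\Res_c=\sum c_x\Res_x$.
\end{enumerate}

Let $W_l$ denote $p$-typical Witt vectors of length $l$, with ghost components $w_0,\dots,w_{l-1}$. These satisfy
\[
w_i([b])=b^{p^i},\qquad w_0V=0,\qquad w_{i+1}V=pw_i,\qquad w_iF=w_{i+1}.
\]
A \emph{ghost sequence} over a ring $A$ is the sequence of ghost components of a Witt vector over $A$. If $A$ has no $p$-torsion, this vector is unique, and its coordinates are universal polynomials over $\Z[1/p]$ in the ghost components.

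If $A$ has a Frobenius lift $\sigma$, Dwork's lemma \cite[17.6.1]{Haz} says that $(b_i)$ is a ghost sequence if and only if $b_i\equiv\sigma(b_{i-1})\pmod{p^i}$ for all $i\ge1$. So \eqref{D} says precisely that $(P_{<mp^i}/P)_{i\ge0}$ is a ghost sequence for every $m$. This formulation does not mention $\sigma$.

Let $x$ be a corner and $\mathcal F$ any sheaf of abelian groups on $X$. A section of $\mathcal F$ on $U_x^*$ is a \v Cech $(n-1)$-cocycle for the cover of $U_x\setminus x$ by the sets $z_j\ne0$. This defines a map
\[
\rho_x\colon\mathcal F(U_x^*)\to H^{n-1}(U_x\setminus x,\mathcal F)\to H^n_x(X,\mathcal F)\to H^n(X,\mathcal F),
\]
which is natural in $\mathcal F$. For $\mathcal F=K_X$, its composite with the trace is $\Res_x$, up to a sign depending only on $n$. This is the residue theorem \cite{Lipman}, applied over the fraction field of $R$. We absorb the sign into the trace.

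\begin{prop}\label{ghost}
Suppose that there are a unit $P\in R[[a]]$ and a surjective linear form $e\colon H^0(X,K_X\otimes L)\to R$ such that
\[
\Res_c(\Omega/s)=e(\Omega)P\qquad\text{for all }\Omega .
\]
Then $(P_{<mp^i}/P)_{i\ge0}$ is a ghost sequence over $R[[a]]$ for every $m\ge1$.
\end{prop}

\begin{proof}
By uniqueness of Witt coordinates, it suffices to treat the first $l$ terms over $A=R[a]/(a)^M$, for all $l$ and $M$. The scheme $X_A$ has the same underlying space as $X$. Let $\cJ\subset\cO_{X_A}$ be the ideal defined by $s$. Since $s$ is not a zero divisor, division by $s$ identifies $\cJ$ with $L^{-1}\otimes A$. Hence
\[
H:=H^n(X,\cJ)=\Hom_R(H^0(X,K_X\otimes L),A).
\]
On $U_x^*$ the section $s$ is invertible, so there $\cJ=\cO_{X_A}$. For a function $b$ on this open set, $\rho_x(b)\in H$ is the form $\Omega\mapsto\Res_x(b\,\Omega/s)$.

Let $W_l\cJ$ be the sheaf of Witt vectors with coordinates in $\cJ$. The maps $w_i\colon W_l\cJ\to\cJ$ are additive, so they commute with $\rho_x$. Let $\tilde c_x\in W_l(\Z_p)$ have all ghost components equal to $c_x$. Define two classes in $H^n(X,W_l\cJ)$ by
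\[
\xi_0=\sum_x\rho_x(\tilde c_x),\qquad \xi_m=\sum_x\rho_x(\tilde c_x[g^m]).
\]
Put $\varepsilon=Pe\in H$. Comparing homogeneous parts in \eqref{expansion} gives
\begin{equation}\label{components}
w_i(\xi_0)=\varepsilon,\qquad w_i(\xi_m)=\Big(1-\frac{P_{<mp^i}}{P}\Big)\varepsilon .
\end{equation}
The submodule $A\varepsilon$ is a free direct summand of $H$, so $H/A\varepsilon$ has no $p$-torsion.

We claim that if a class $\xi\in H^n(X,W_l\cJ)$ satisfies $w_i(\xi)=b_i\varepsilon$ for all $i<l$, then $(b_i)$ is a ghost sequence over $A$. This is clear for $l=1$. For $l>1$, the class $\xi-[b_0]\xi_0$ is killed by $w_0$. By the exact sequence
\begin{equation}\label{V}
0\to W_{l-1}\cJ\xrightarrow{V}W_l\cJ\xrightarrow{w_0}\cJ\to0,
\end{equation}
it equals $V\xi'$ for some $\xi'$. Then $p\,w_{i-1}(\xi')=(b_i-b_0^{p^i})\varepsilon$, so all ghost components of $\xi'$ lie in $A\varepsilon$. By induction their coefficients are the ghost components of some $\beta\in W_{l-1}(A)$. Now $b_i=w_i([b_0]+V\beta)$, which proves the claim.

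Apply the claim to $\xi_m$, and subtract the resulting Witt vector from $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, parts (1) and (2)]
Top cohomology commutes with base change, so $H^n(X,L^{-1})$ is free of rank one. Proposition \ref{ghost} with $c=x$ gives (2).

Over $A/p$, the $p$-th power map of $\cJ$ is additive. It therefore fixes the class $\rho_x(1)$, which is $P$ times the basis dual to $\Omega$. Thus $\HW_p\cdot P^p\equiv P$. Together with \eqref{L}, this gives (1).
\end{proof}

\section{Unit roots of hypersurfaces}

\subsection{The unit root formula}

\begin{proof}[Proof of Theorem \ref{A}, part (3)]
Let $\mathcal R$ be the $p$-adic completion of $W[a,1/P_{<p}]$. The maps $\mathcal R/p^i\to W[[a]]/p^i$ are injective. By (2), the polynomial $P_{<p^i}$ is congruent modulo $p$ to a power of $P_{<p}$, so it is a unit of $\mathcal R$. Again by (2), the quotients $P_{<p^i}/\sigma(P_{<p^{i-1}})$ converge in $\mathcal R$ to $\lambda$. Put $\beta_i=P_{<p^i}(\hat a)$ and $\lambda_0=\lambda(\hat a)$. These are units of $W$, and $\beta_{i+1}/\sigma(\beta_i)\to\lambda_0$.

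Now let $\cJ\subset\cO_X$ be the ideal defined by $s(\hat a)$, so that $H^n(X,\cJ)=W$. Put $M_l=H^n(X,W_l\cJ)$. We let $\alpha\in W$ act on $M_l$ as the Witt vector with ghost components $\sigma^i(\alpha)$. Induction with \eqref{V} shows that the ghost map $M_l\to W^l$ is injective. Hence $V\colon M_{l-1}\to M_l$ is injective too. The image of $M_l$ is a submodule of $W^l$ for the twisted action, so it is closed.

On $U_x^*$ we have $g\equiv1$ modulo $\cJ$, so $1-[g]$ is a section of $W_l\cJ$. The class $\xi=\rho_x(1-[g])$ has ghost components $\beta_i$. Therefore
\[
w_i(\beta_j^{-1}F^j\xi)=\frac{\beta_{i+j}}{\sigma^i(\beta_j)}\longrightarrow\lambda_0\,\sigma(\lambda_0)\cdots\sigma^{i-1}(\lambda_0)\qquad(j\to\infty).
\]
These limits are the ghost components of an element $\xi_\infty\in\varprojlim M_l$. It satisfies $w_0(\xi_\infty)=1$ and $F\xi_\infty=\lambda_0\xi_\infty$.

Since $\HW_p(\bar a)\neq0$, the section $s(\bar a)$ is nonzero, and $\bar\cJ=\cJ/p$ is the ideal of $Y$. The map $H^{n-1}(X,\cJ)\to H^{n-1}(X_{\F_q},\bar\cJ)$ is onto, because $H^n(X,\cJ)$ is torsion-free. So the connecting maps of \eqref{V} into degree $n$, which vanish over $W$, also vanish on the special fiber. It follows that $H^n(X_{\F_q},W_l\bar\cJ)$ has length $l$. The elements $p^i\xi_\infty=V^iF^i\xi_\infty$ generate the successive quotients of its $V$-filtration. Thus $H^n(X_{\F_q},W\bar\cJ)$ is free on $\xi_\infty$, and $F^\nu$ acts on it by $\prod_{i<\nu}\sigma^i(\lambda_0)$.

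By \cite[Theorem 1.1]{BBE}, this module tensored with $\Q$ is the part of $H^n_{\mathrm{rig},c}(X_{\F_q}\setminus Y)$ of slope less than one.
\end{proof}

If $H^{n-1}(X_{\F_q},\cO)=H^n(X_{\F_q},\cO)=0$, the same module is $H^{n-1}(Y,W\cO_Y)$. We then obtain the unit root of $H^{n-1}_{\mathrm{rig}}(Y)$, which is rational crystalline cohomology when $Y$ is smooth.

\subsection{Toric varieties, flag varieties and other pairs}\label{examples}
For a smooth complete toric variety, let $s_0$ define the toric boundary, and let $x$ be a fixed point. Then $1/s_0=\pm\bigwedge dz_j/z_j$, so Theorem \ref{A} applies at every prime. The series $P$ has integer coefficients and is the period used in \cite{HLYY}.

For a flag variety $X$, let $\psi\colon\widetilde X\to X$ be the Bott--Samelson resolution over $\Z$, and let $s_0$ define the union of the projected Richardson divisors. By \cite[Lemma 3.1]{HLYY}, the form $\psi^*(1/s_0)$ is a constant multiple of $\bigwedge dz_j/z_j$ on the standard chart of $\widetilde X$. The constant is $\pm1$ when $s_0$ is primitive, since $\psi$ is birational on every fiber. Apply Theorem \ref{A} on $\widetilde X$, with $L=\psi^*K_X^{-1}$ and with $\Omega$ the Jacobian of $\psi$. We have $R\psi_*\cO_{\widetilde X}=\cO_X$ by \cite[\S3.3]{BK}. So by \eqref{V}, the sheaves $W_l\cJ$ have the same cohomology on $X$ and on $\widetilde X$. All three conclusions therefore hold on $X$, for every $p$.

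More generally, let $X$ be smooth and projective over a number field, and let $s_0$ be an anticanonical section. Suppose that, on a log resolution, $1/s_0$ has simple poles along $n$ divisors through one point. The same construction then applies at almost all primes of a finite extension. This covers every log Calabi--Yau pair $(X,\{s_0=0\})$ with maximal boundary.

\begin{rem}
In the situation of Theorem \ref{A}, put $\alpha_i=\Res_x((s/s_0)^{p^i-1}\Omega/s_0)$. Using $[s/s_0]$ in place of $[g^m]$ in the proof of Proposition \ref{ghost} gives $\alpha_i/\sigma(\alpha_{i-1})\equiv\lambda\pmod{p^i}$. For flag varieties the $\alpha_i$ are the higher Hasse--Witt invariants of \cite[Theorem 6.2]{HLYY}. No non-vanishing hypothesis is needed for this congruence.
\end{rem}

\section{Periods of semistable families}\label{semistable}

We now show that the Lucas congruence forces the hypothesis of Proposition \ref{ghost}. The setting is as follows.
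\begin{enumerate}
\item $P\in\Q[[a]]$ has constant term $1$ and is $p$-integral for almost all $p$. We fix a generic line $a=ut$ and put $\tP(t)=P(ut)$.
\item $K\subset\CC$ is a finite extension of $\Q(u)$. A \emph{prime} $\fp$ of $K$ is a valuation extending the $p$-adic Gauss valuation of $\Q(u)$, and $R_\fp\supset\Z_p$ is its completed valuation ring. A finitely generated subring of $K$ lies in $R_\fp$ for almost all $\fp$. So objects over $K$ have good reduction at almost all primes.
\item $\pi\colon C\to\PP^1$ is a finite map from a smooth, projective, geometrically connected curve over $K$. It is totally ramified over $t=0$, at a point $o$ with local parameter $y$. We put $\partial=d/dy$.
\item $h\colon Z\to C$ is semistable of relative dimension $d\ge0$. That is, $Z$ is smooth and projective over $K$, and the fibers are reduced divisors with strict normal crossings. We put $f=\pi h$ and $n=d+1$. Neither $Z$ nor its fibers need be connected.
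\item The points where $n$ components of $Z_o$ meet are rational over $K$. We make each into a corner, with $y=z_1\cdots z_n$. Let $\Sigma$ be the set of these corners.
\end{enumerate}
Any finite collection of smooth projective varieties over $\Q(u)(t)$ has such models over a common $C$, after enlarging $K$. Indeed, take a cyclic cover of sufficiently divisible degree, totally ramified over $0$ and over all bad values, and apply semistable reduction \cite{KKMS}.

\subsection{Vanishing tori}
Consider the vector bundles
\[
\cH=R^dh_*\Omega^\bullet_{Z/C}(\log),\qquad\cE=h_*\Omega^d_{Z/C}(\log)=h_*K_{Z/C}\subset\cH,
\]
and let $H$ be the generic fiber of $\cH$. Near $x\in\Sigma$, a section $\eta$ of $\cH$ is represented by a form $\sum_m b_mz^m\,\theta$, where $\theta=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}$. Put
\[
I_x(\eta)=\sum_jb_{(j,\dots,j)}\,y^j .
\]
This is $(2\pi\sqrt{-1})^{-d}$ times the integral of $\eta$ over the vanishing torus $\gamma_x\subset Z_y$. It defines a $K(C)$-linear map $I_x\colon H\to K((y))$ that commutes with $\partial$. For a combination $c$ of corners, we define $I_c$ and $\gamma_c$ by linearity. For a rational section $\eta$ of $\cE$ and a rational $1$-form $\phi$ on $C$, we have
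\begin{equation}\label{fubini}
\Res_c(\eta\wedge\phi)=\res_o(I_c(\eta)\,\phi).
\end{equation}

Let $N$ be the logarithm of the monodromy around $o$. We use three standard facts.
\begin{enumerate}
\item[(a)] The image of $N^d$ on $H_d(Z_y,\CC)$ is spanned by the $\gamma_x$ \cite{Clemens,Steenbrink}.
\item[(b)] The local system $H_d(Z_y,\CC)$ is semisimple \cite[4.2.6]{Hodge}. Its de Rham counterpart is regular singular, so the Riemann--Hilbert correspondence applies.
\item[(c)] Modulo almost every $\fp$, the conjugate spectral sequence of $h$ degenerates \cite[\S\S1--2]{Illusie}. Hence the Cartier operator induces a surjection $\Car\colon\cH\to F_C^*\cE$ on the whole reduced curve, where $F_C$ is the absolute Frobenius.
\end{enumerate}

In characteristic $p$, the form $z^m\theta$ is exact unless all $m_i$ are congruent modulo $p$. In that case $z^m=y^jz^{pm'}$, and $\Car$ sends $z^m\theta$ to $y^j\otimes z^{m'}\theta$. Consequently
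\begin{equation}\label{cartier}
\Car(\eta)=\sum_iv_i\otimes\omega_i\quad\Longrightarrow\quad I_x(\eta)=\sum_iv_i\,I_x(\omega_i)^p .
\end{equation}

\begin{lem}\label{nonzero}
Let $c\in\CC^\Sigma$.
\begin{enumerate}
\item Suppose that $\gamma_c\ne0$. If $d=0$, suppose also that $\gamma_c$ is not invariant under the global monodromy. Then $\Res_c\Omega\ne0$ for some $\Omega\in H^0(Z,K_Z(Z_o))$.
\item $I_c(H)$ lies in the $\CC(C)[\partial]$-module generated by $I_c(\cE)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the mixed Hodge structure of $H^n(Z\setminus Z_o)$, see \cite[\S3.2]{Hodge}. Its piece $F^n=H^0(Z,K_Z(Z_o))$ maps onto $\mathrm{Gr}^W_{2n}$. The residues at $\Sigma$ identify $\mathrm{Gr}^W_{2n}$ with the vectors in $\CC^\Sigma$ whose signed sum along each closed one-dimensional stratum is zero. For $d=0$, these strata are the components of $Z$.

So if $\Res_c$ vanishes on $F^n$, then $c$ is a linear combination of such signed sums. For $d\ge1$, the corresponding sum of vanishing tori is a boundary: it bounds a torus bundle over the stratum with discs around the corners removed. For $d=0$, it is a whole fiber of a component of $Z$, and is therefore invariant.

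(2) Let $H'$ be the differential submodule of $H_\CC$ generated by $\cE$, and let $H''$ be a complement, which exists by (b). No nonzero vector in the image of $N^d$ annihilates $\cE$. This follows from (a), (1) and \eqref{fubini} if $d\ge1$, and from $\cE=\cH$ if $d=0$. Hence $N^d$ vanishes on the annihilator of $H'$. Homology is the direct sum of the annihilators of $H'$ and $H''$, so the image of $N^d$ annihilates $H''$. Thus $I_c(H_\CC)=I_c(H')$.
\end{proof}

\subsection{Consequences of the Lucas congruence}
Define two subspaces of $K^\Sigma$:
\begin{align*}
S&=\{c: I_c|_{\cE}=\tP\cdot e\text{ for some }e\in\Hom(\cE,\cO_C(\pi^*\infty))\},\\
S'&=\{c: I_c(H)\subset K(C)[\partial]\tP\}.
\end{align*}
Both definitions commute with extension of $K$ to $\CC$, since $\CC(C)$ and $K((y))$ are linearly disjoint over $K(C)$. Lemma \ref{nonzero}(2) gives $S\subset S'$. We call $\fp$ a \emph{Lucas prime} if $P$ satisfies \eqref{L} at its residue characteristic.

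\begin{prop}\label{key}
Suppose that there are infinitely many Lucas primes. Then $S=S'$. For almost all Lucas primes $\fp$, the entries of the reduced echelon basis of $S$ lie in $\Z_p\subset R_\fp$.
\end{prop}

\begin{proof}
Let $c$ belong to the reduced echelon basis of $S'$. Cover $C$ by finitely many affine open sets on which $\cH$ and $\cE$ have bases $(\eta_j)$ and $(\omega_i)$. On each of them write $I_c(\eta_j)=D_j\tP$, with $D_j\in K(C)[\partial]$.

Let $\fp$ be a Lucas prime outside a sufficiently large finite set, and work over an algebraic closure $k$ of its residue field. By \eqref{L}, we have $\tP=A\tP^{\,p}$ with $A\in k[t]$ of degree at most $p-1$. Since $\partial$ kills $p$-th powers,
\[
I_c(\eta_j)=D_j(A)\,\tP^{\,p}.
\]
The operators $D_j$ are fixed. So there is a constant $M$, independent of $\fp$, such that $\ord_bD_j(A)\ge\ord_bA-M$ at every $b\in C(k)$.

Let $c'\in k^\Sigma$ be the entrywise $p$-th root of the reduction of $c$, and put $e_i=I_{c'}(\omega_i)/\tP\in k((y))$. Write $\Car(\eta_j)=\sum_iv_{ji}\otimes\omega_i$. Then \eqref{cartier} gives
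\[
D_j(A)=\sum_iv_{ji}\,e_i^p .
\]
By (c), the matrix $(v_{ji})$ has a left inverse that is regular on the open set. So $e_i^p$ is a combination of the $D_j(A)$ with regular coefficients. It is a rational function with zero differential, and hence $e_i\in k(C)$.

Let $b$ be a point of the open set, with multiplicity $m_b\ge0$ in $\pi^*\infty$. Then
\[
p\,\ord_be_i\ge\ord_bA-M\ge-(p-1)m_b-M .
\]
For $p>M$ this forces $\ord_be_i\ge-m_b$. Therefore $c'$ satisfies the condition defining $S$, over $k$.

That condition is a linear relation among finitely many fixed vectors of series. These are the $I_x|_\cE$, and the $\tP e$ for $e$ in a basis of $\Hom(\cE,\cO_C(\pi^*\infty))$. For almost all $\fp$, this Hom group commutes with reduction. So does the space of relations, because a maximal nonzero minor stays nonzero. Thus $c'$ lies in the reduction of $S$.

As $c$ runs through the basis, the vectors $c'$ are again in reduced echelon form. Hence $\dim S\ge\dim S'$, and so $S=S'$. By uniqueness of the reduced echelon basis, $c'$ is the reduction of $c$. In other words, $c_x^p\equiv c_x\pmod\fp$ for all $x\in\Sigma$.

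For almost all $\fp$, the ring $R_\fp$ has uniformizer $p$ and is preserved by the derivations $\partial/\partial u_j$. So $\partial c_x/\partial u_j$ vanishes modulo infinitely many primes, and is zero. Hence $c_x$ is an algebraic number. For almost all Lucas primes its reduction is a simple root in $\F_p$ of its minimal polynomial. Hensel's lemma gives $c_x\in\Z_p$.
\end{proof}

\subsection{Lifting the congruence}
Put $E=H^0(Z,K_Z(f^*0))=H^0(C,\cE\otimes K_C(\pi^*0))$. It contains $H^0(Z,K_Z(Z_o))$. Suppose that $I_c|_\cE=\tP\cdot e$ for some rational linear form $e$ on $\cE$. For $\Omega\in E$, we get a rational $1$-form $e(\Omega)$ on $C$. Since $o$ is the only point over $0$, formula \eqref{fubini} gives
\begin{equation}\label{trace}
\Res_c(f^{-j}\Omega)=\res_{t=0}\big(t^{-j}\,\tP\,\Tr_\pi e(\Omega)\big).
\end{equation}

\begin{lem}\label{lift}
Let $c\in K^\Sigma$ and $e$ be as above.
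\begin{enumerate}
\item If $c\in S$, then $\Tr_\pi e(E)\subset K\,dt/t$.
\item If $\Tr_\pi e(E)=K\,dt/t$, then $P$ satisfies \eqref{D} at the residue characteristic of almost every prime $\fp$ for which $c\in\Z_p^\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The form $e(\Omega)$ is a section of $K_C(\pi^*0+\pi^*\infty)$. So its trace is a section of $K_{\PP^1}(0+\infty)$.

(2) Apply Section \ref{witt} to the model of $Z$ over $R_\fp$, with $L=\cO(f^*0)$, $s_0=1$ and $s_1=-1/f$. By \eqref{trace}, the series $\Res_c(\Omega/s)$ is $\tP(a_1)$ times a nonzero linear form in $\Omega$. For almost all $\fp$, this form is surjective over $R_\fp$ and $H^n(Z,L^{-1})$ is free. By Proposition \ref{ghost}, $(\tP_{<mp^i}/\tP)_i$ is a ghost sequence over $R_\fp[[t]]$.

The Witt coordinates of $(P_{<mp^i}/P)_i$ are series in $\Q[[a]]$. We have just shown that their homogeneous parts, evaluated at $u$, lie in $R_\fp\cap\Q[u]=\Z_{(p)}[u]$. So these coordinates are $p$-integral, which is \eqref{D}.
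\end{proof}

\section{Calabi--Yau families}

\begin{proof}[Proof of Theorem \ref{B}]
Choose a generic line, and a model $Z\to C$ of the family over it as in Section \ref{semistable}. By (a), there is a corner $x$ with $\gamma_x=(2\pi\sqrt{-1})^d\kappa\gamma$ and $\kappa\ne0$. Then
\[
I_x(\omega)=\kappa\tP,\qquad\kappa\in K^\times .
\]
The expansions in $y$ of $I_x(\omega)$ and of $t$ have coefficients in a finitely generated subring of $K$. Hence so does $\tP$, and $P$ is $p$-integral for almost all $p$.

The class $\gamma_x$ is rational and $\gamma$ is flat. So the coset $\kappa\Q^\times$ does not depend on the line, the model or the corner. An automorphism $\tau$ of $\CC$ carries our construction to one on the line spanned by $\tau(u)$, with constant $\tau(\kappa)$. Hence $\tau(\kappa)/\kappa\in\Q^\times$ for all $\tau$. The orbit of $\kappa$ is countable, so $\kappa$ is algebraic. The character $\tau\mapsto\tau(\kappa)/\kappa$ then has finite image, so $\kappa^2\in\Q$.

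By duality, $\Car(\omega)=\HW_p\otimes\,\omega$. Now \eqref{cartier} gives
\[
\HW_p\equiv\kappa^{1-p}P^{1-p}\equiv\pm P^{1-p}
\]
for almost all $p$. It follows that (1) is equivalent to \eqref{L} for infinitely many $p$. In particular, (2) implies (1).

Let $X_0$ be the scheme-theoretic fiber of $X$ over $0$, and put $E_X=H^0(X,K_X(X_0))$. Condition (3) says that $\omega\wedge dt/t$ is a basis of $E_X$. Pullback and trace along the generically finite rational map $Z\dashrightarrow X$ send $E_X$ to $E$ and $E$ to $E_X$. Every $\Omega\in E$ has the form $v\,\omega\wedge dt/t$ with $v\in K(C)$, and its trace is $\Tr_\pi(v)\,\omega\wedge dt/t$. For $c=x$ we have $e(\omega)=\kappa$, so
\[
\Tr_\pi e(\Omega)=\kappa\Tr_\pi(v)\,dt/t .
\]
Trace after pullback is multiplication by $\deg\pi$, so $E\to E_X$ is onto. Therefore (3) is equivalent to $\Tr_\pi e(E)=K\,dt/t$.

By Lemma \ref{lift}(2), condition (3) implies (2). Finally, assume (1). Since $\cE$ has rank one, Lemma \ref{nonzero}(2) gives $x\in S'$. So $x\in S$ by Proposition \ref{key}, and $\Tr_\pi e(E)\subset K\,dt/t$ by Lemma \ref{lift}(1). This space is nonzero by Lemma \ref{nonzero}(1) and \eqref{trace}. Hence (3) holds.
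\end{proof}

\begin{proof}[Proof of Corollary \ref{pencil}]
Let $\cO(m)$ be the direct image of $K_{X/\PP^1}$. Then $p_g(X)=h^0(\cO(m-2))$ and $\dim E_X=h^0(\cO(m-1))$. So (3) implies $p_g(X)=0$.

Conversely, suppose that $p_g(X)=0$, so that $m\le1$. The image of $N^d$ is a line, since its dimension is at most $h^{d,0}$. It is spanned by some $\gamma_x$, and it is fixed by the monodromy. So $I_x(\omega)\in K((t))$ for every $\omega$. By \eqref{fubini}, the residue $\Res_x\Omega$ then depends only on the trace of $\Omega\in E$ in $E_X$. Lemma \ref{nonzero}(1) shows that $m=1$, and that a generator $\omega\wedge dt/t$ of $E_X$ has nonzero residue at $x$. Its products with positive powers of $t$ are regular at $x$. Hence $I_x(\omega)$ is a power series with nonzero constant term.

Choose $\omega$ over $\Q$, and normalize its period over $\gamma_x$ to have constant term $1$. It is the only such series occurring as the coefficient of $(\log t)^d$ in a solution of the minimal Picard--Fuchs equation of $\omega$. This equation is defined over $\Q$, so the series has rational coefficients. It is thus a maximally degenerate period, and (3) holds.
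\end{proof}

\section{Diagonals of rational functions}

Let $P$ be a diagonal of $Q$, and fix a generic line. Let $U_t$ be the variety defined by $\mu_j(x)=u_jt$, $1\le j\le r$, with the poles of $Q$ removed. For $t\ne0$ it is smooth of dimension $\delta=n-r$, where $n$ is now the number of variables of $Q$. For small $t$ it contains a compact $\delta$-dimensional torus $\gamma$ close to the origin. The series $\tP$ is the average of $Q$ over $\gamma$, so it is a period of the family $U_t$.

Choose a smooth projective compactification of the generic fiber, with strict normal crossing boundary. For $0\le d\le\delta$, consider the disjoint union of its closed strata of dimension $d$. Choose semistable models $Z^d\to C$ of these varieties over one curve $C$, as in Section \ref{semistable}.

\begin{lem}\label{pure}
For some $d$, the family $Z^d$ has an element $c\in S'\otimes\CC$ with $\gamma_c\ne0$.
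\end{lem}

\begin{proof}
Let $\LL\subset H_\delta(U_t,\CC)$ be the local system generated by $\gamma$ on an open subset of $C$. Choose a simple differential submodule $\mathcal M\subset\CC(C)[\partial]\tP$. It is a subquotient of a Gauss--Manin system, so it is regular singular, and its local system of solutions $\VV$ is simple. Integration gives a surjection $\LL\to\VV$. The image $\bar\gamma$ of $\gamma$ is the solution given by the inclusion $\mathcal M\subset\CC((y))$.

We will find $d$ such that $\VV$ embeds in $H_d(Z^d_y,\CC)$ and $\bar\gamma\in N^d\VV$. This suffices. By (a), the image of $\bar\gamma$ is then a nonzero cycle $\gamma_c$. By the Riemann--Hilbert correspondence, its module of periods is $\mathcal M$.

\emph{Step 1: weights.} Identify $\CC$ with $\overline\Q_\ell$, and pass to \'etale cohomology over the field of Puiseux series in $y$ with coefficients in $\overline K$. Let $\Gamma$ be the absolute Galois group of $\overline K(C)$. The group $\mathrm{Gal}(\overline K/K)$ acts on the coefficients of Puiseux series, and normalizes $\Gamma$. Spread out the strata of all the fibers $Z^d_o$ to smooth proper schemes over a normal finitely generated subring of $K$ containing $1/\ell$. Let $\Phi\in\mathrm{Gal}(\overline K/K)$ be a geometric Frobenius element at a closed point.

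We use the weight spectral sequence \cite{RZ} and the Weil conjectures. In characteristic zero the resulting filtration is the monodromy filtration \cite{Steenbrink,Saito}. So all eigenvalues of $\Phi$ on $H^d(Z^d_y)$ have absolute value at least $1$, and the part where the absolute value is $1$ is the image of $N^d$.

The latter property passes to subquotients stable under $\Gamma$ and $\Phi$. It passes to subobjects because they are $\Gamma$-direct summands by (b), and it clearly passes to quotients.

By Poincar\'e duality, $\LL\subset H^\delta_c(U_y)$. This space has a filtration, stable under $\Gamma$ and $\Phi$, whose graded pieces are subquotients of the $H^d(Z^d_y)$. Moreover $\Phi$ fixes $\gamma\in H^\delta_c(U_y)$. Indeed, pairing with $\gamma$ is the restriction from $H^\delta(U_y)$ to the top cohomology of the Milnor fiber at the origin. That cohomology is $\overline\Q_\ell(-\delta)$, spanned by a cup product of Kummer classes of coordinates. In particular $\LL$ is stable under $\Phi$.

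\emph{Step 2: the position of $\bar\gamma$.} Replace $\Phi$ by a power that preserves the isomorphism class of $\VV$. Let $\VV\otimes T$ be the largest quotient of $\LL$ that is a direct sum of copies of $\VV$. By Schur's lemma, $\Phi$ acts on it as a tensor product $\Phi_\VV\otimes\Phi_T$. Let $\VV_{\min}$ and $T_{\min}$ be the sums of the generalized eigenspaces of least absolute value in the two factors.

All eigenvalues on $\VV\otimes T$ have absolute value at least $1$, and the image of $\gamma$ is a nonzero fixed vector. Hence the part of absolute value $1$ is $\VV_{\min}\otimes T_{\min}$, and it contains the image of $\gamma$. The map $\LL\to\VV$ is given by a linear form on $T$. Therefore $\bar\gamma\in\VV_{\min}$.

Choose an eigenvector $v\in T_{\min}$. Then $\VV\otimes v$ is simple and stable under $\Gamma$ and $\Phi$, so it is a subquotient of some $H^d(Z^d_y)$. Its part of absolute value $1$ is $\VV_{\min}\otimes v$. By Step 1, $\VV_{\min}=N^d\VV$. By (b) and Poincar\'e duality, $\VV$ embeds in $H_d(Z^d_y,\CC)$.
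\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The series $P$ is $p$-integral for almost all $p$. If it satisfies \eqref{L} at only finitely many primes, there is nothing to prove. Otherwise take $Z=Z^d$ and $c$ from Lemma \ref{pure}. By Proposition \ref{key}, $c\in S\otimes\CC$.

Suppose first that $d=0$ and that $\gamma_c$ is invariant under the global monodromy. Then its periods are rational functions on $C$, so $\tP\in\CC(C)$. As $\pi$ is totally ramified over $0$, it follows that $\tP\in K(t)$. Modulo infinitely many primes, $\tP^{\,1-p}$ is a polynomial of degree at most $p-1$. So $1/\tP$ is a polynomial of degree at most one, and $P=1/(1-l)$ for a linear form $l(a)$. Then $P_{<mp^i}/P=1-l^{mp^i}=w_i(1-[l^m])$. This proves \eqref{D} whenever $l$ is $p$-integral.

In all other cases, Lemma \ref{nonzero}(1) shows that $\Res_c$ is nonzero on $E$. The same is then true for some vector $c_1$ in the reduced echelon basis of $S$. By \eqref{trace} and Lemma \ref{lift}(1), its linear form $e$ satisfies $\Tr_\pi e(E)=K\,dt/t$. By Proposition \ref{key}, we have $c_1\in\Z_p^\Sigma$ for almost all Lucas primes. Lemma \ref{lift}(2) now gives \eqref{D} at almost every $p$ at which \eqref{L} holds.
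\end{proof}

\end{document}
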